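\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}

\title{A short solution of the multilinear support problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Perucca turns divisibility relations among the orders of the reductions of several points, on the product of an abelian variety and a torus over a number field, into a relation over the endomorphism ring. We prove it directly from the theorems of Mordell--Weil, Weil, Faltings and Chebotarev. Powers of one Frobenius element take the place of Bogomolov's homotheties. No bounds for Kummer degrees and no decomposition into simple factors are needed.
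\end{abstract}

\section{Introduction}

Applying an endomorphism to a rational point of an algebraic group replaces the order of almost every reduction by a divisor. The support problem is the question of a converse. It was answered by Corrales-Rodrig\'a\~nez and Schoof \cite{CS} for the multiplicative group and elliptic curves, by Larsen \cite{Larsen} for abelian varieties, and by Perucca \cite{Ptwo} for products of abelian varieties and tori. Perucca then allowed several points, with the pair under comparison varying from one reduction to the next:

\begin{thm}[{\cite[Theorem 1]{Pmulti}}]\label{main}
Let $K$ be a number field and $G=A\times S$, with $A$ an abelian variety and $S$ a torus over $K$. Let $P_1,\ldots,P_n,Q_1,\ldots,Q_m\in G(K)$. Assume that each prime $\p$ of $K$ in some set of Dirichlet density $1$ satisfies
$$\ord(Q_i\bmod\p)\mid\ord(P_j\bmod\p)$$
for at least one pair $(i,j)$. Then $cQ_i=\phi(P_j)$ for some pair $(i,j)$, some integer $c\neq0$ and some $\phi\in\End_K G$.
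\end{thm}

The proof in \cite{Pmulti} splits $G$ up to isogeny into simple factors, extracts a maximal independent family from the coordinates of the points, and prescribes widely spaced valuations for their orders. That these valuations occur is obtained by adapting \cite[Theorem 7]{Porder}, which rests on Bertrand's bound for Kummer degrees \cite{Bertrand} and on Bogomolov's theorem on homotheties \cite{Bogomolov}. General descriptions of the possible $\ell$-parts of reductions are given in \cite{Pink} and \cite{Pred}.

We use none of these results. Two observations make this possible. First, fix a Frobenius element $\sigma$ at a prime of norm $q$. For infinitely many $\ell$, the only eigenvalue of $\sigma^{\ell+1}$ on $A[\ell]$ is $q$, and a homothety comes for free (Lemma~\ref{frob}). Second, the size of the Kummer extensions is irrelevant. It is enough to have one automorphism which fixes the $\ell$-power roots of $P$ and moves a root of $Q$ (Lemma~\ref{kummer}): its product with a power of $\sigma$ is the Frobenius of primes at which $\ell$ divides the order of $Q$ but not that of $P$. Torsion points and non-split tori need no separate treatment. We do keep Faltings' theorem, which also underlies Bertrand's bound.

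Several ideas are taken from earlier work. Lemma~\ref{kummer} is an $\ell$-adic form of an argument of Larsen \cite{Larsen}, in the tradition of Bashmakov and Ribet \cite{Ribet}; Larsen works modulo a large prime and takes his homotheties from a theorem of Serre. An $\ell$-adic proof of Larsen's theorem was given by Wittenberg, following Larsen and Schoof (we know these unpublished notes only at second hand, see \cite[Section 1]{Ptwo}). Reading off orders from divisibility in a group with bounded $\ell$-torsion goes back at least to \cite{Larsen} and \cite{KP}. Attaching a different prime to each $P_j$, and combining the conditions through extensions of coprime degrees, comes from \cite{Pmulti}.

\section{Preliminaries}

Let $G=A\times S$ be as above. Write $\Gamma=\Gal(\bar K/K)$ and $E=\End_KG$, and fix a finite Galois extension $L/K$ which splits $S$. For a rational prime $\ell$, let $T_\ell G=\varprojlim G[\ell^k]$ and $V_\ell G=T_\ell G\otimes_{\Z_\ell}\Q_\ell$. A \emph{$d$-th root} of a point $R$ is a solution of $dX=R$. Besides Chebotarev's theorem, we use four standard facts.

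\begin{enumerate}
\item[(1)] (Mordell--Weil, Dirichlet.) The group $G(K)$ is the direct sum of a finite group and a free abelian group, since this is true of the group $A(K)\times(L^\times)^{\dim S}$ which contains it.

\item[(2)] (Weil, see \cite[\S\S19, 21]{Mumford}.) Let $\sigma\in\Gamma$ be a Frobenius element at a prime of norm $q$ where $A$ has good reduction. For $\ell\nmid q$, its characteristic polynomial on $T_\ell A$ has integer coefficients and is independent of $\ell$. Each complex root $\pi$ satisfies $\pi\bar\pi=q$.

\item[(3)] (Faltings \cite[S\"atze 3, 4]{Faltings}.) The $\Gamma$-module $V_\ell A$ is semisimple, and its endomorphism algebra is $\End_KA\otimes\Q_\ell$. The same holds for $S$ by Maschke's theorem and linear algebra, because $V_\ell S$ is the cyclotomic twist of the representation of $\Gal(L/K)$ on the cocharacters.

\item[(4)] Let $R\in G(K)$, and let its $d$-th roots be defined over a finite Galois extension $F/K$. For almost all primes $\p$ of $K$, with residue field $k_\p$, and for any prime $\mathfrak P$ of $F$ over $\p$, the $d$-th roots of $R$ fixed by the Frobenius of $\mathfrak P$ reduce bijectively to the $d$-th roots of $(R\bmod\p)$ in $G(k_\p)$. Indeed, multiplication by $d$ is finite \'etale on a model of $G$ away from finitely many primes. For $R=0$ the bijection is a group isomorphism.
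\end{enumerate}

The congruence behind our first lemma is familiar for elliptic curves, from Atkin's method of counting points (see \cite{Schoof}).

\begin{lem}\label{frob}
For infinitely many primes $\ell$ there are $\sigma,z\in\Gamma$ such that:
\begin{enumerate}
\item[(a)] each positive power of $\sigma$ fixes only finitely many points of $G[\ell^\infty]$;
\item[(b)] $z$ acts on $T_\ell A$ and $T_\ell S$ as scalars $\omega$ and $\omega^2$ respectively, with $1,\omega,\omega^2$ distinct;
\item[(c)] for each $R\in G(K)$ there are points $R^{(k)}\in G(\bar K)$, $k\geq0$, fixed by $\sigma$ and by $z$, such that $R^{(0)}=R$ and $\ell R^{(k+1)}=R^{(k)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\sigma$ and $q$ as in (2), at a prime which splits completely in $L$. For $\ell\nmid q$, the element $\sigma$ acts on $T_\ell S$ as multiplication by $q$. Its eigenvalues on $T_\ell G$ thus have absolute value $\sqrt q$ or $q$. None is a root of unity, which gives (a).

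Apply Chebotarev's theorem to the subfield of $\mathbb C$ generated by the roots $\pi$ in (2). Infinitely many primes $\ell>q^2$ lie under a prime $\lambda$ of this field whose Frobenius is the restriction of complex conjugation. For such $\ell$ and every $\pi$,
$$\pi^{\ell+1}\equiv\bar\pi\pi=q\pmod\lambda\,.$$
So the only eigenvalue of $\sigma^{\ell+1}$ on $A[\ell]$ is $q$, and on $S[\ell]$ it is $q^2$. Notice that $1,q,q^2$ are distinct and non-zero modulo $\ell$.

Let $\omega\in\Z_\ell$ satisfy $\omega^\ell=\omega$ and $\omega\equiv q\pmod\ell$. Then $\omega^{-1}\sigma^{\ell+1}$ on $T_\ell A$ and $\omega^{-2}\sigma^{\ell+1}$ on $T_\ell S$ are unipotent modulo $\ell$, so their $\ell^k$-th powers tend to the identity. Hence (b) holds for any limit point $z$ of the sequence $\sigma^{(\ell+1)\ell^k}$ in the compact group $\Gamma$.

Finally, $1$ is not an eigenvalue of $\sigma$ on $G[\ell]$, so $\sigma-1$ is bijective on $G[\ell^k]$. If $X$ is any $\ell^k$-th root of $R$, then $\sigma X-X=\sigma Y-Y$ for a unique $Y\in G[\ell^k]$. Thus $R^{(k)}=X-Y$ is the unique $\ell^k$-th root of $R$ fixed by $\sigma$, and uniqueness gives $\ell R^{(k+1)}=R^{(k)}$. These points are fixed by $z$, which is a limit of powers of $\sigma$.
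\end{proof}

Fix such $\ell,\sigma,z$. To $R\in G(K)$ we attach the continuous map
$$\kappa_R:\Gamma\to T_\ell G,\qquad \kappa_R(g)=\bigl(gR^{(k)}-R^{(k)}\bigr)_k\,.$$
It vanishes at $z$ and satisfies the cocycle rule $\kappa_R(gh)=\kappa_R(g)+g\kappa_R(h)$. Let $N$ be the kernel of the action of $\Gamma$ on $T_\ell G$. By the cocycle rule, $\kappa_R$ is a homomorphism on $N$, and $\kappa_R(g\tau g^{-1})=g\kappa_R(\tau)$ for $\tau\in N$ and $g\in\Gamma$.

The next proof combines the semisimplicity argument of \cite{Larsen} with the computation usually known as Sah's lemma.

\begin{lem}\label{kummer}
Let $P,Q\in G(K)$. If no non-zero multiple of $Q$ lies in $E\cdot P$, then some $\tau\in N$ satisfies $\kappa_P(\tau)=0$ and $\kappa_Q(\tau)\neq0$.
\end{lem}

Here and below, a non-zero multiple of $Q$ means $cQ$ with $c$ a non-zero integer.

\begin{proof}
Suppose that there is no such $\tau$. The pairs $(\kappa_P(\tau),\kappa_Q(\tau))$ with $\tau\in N$ form a $\Gamma$-stable subgroup of $(T_\ell G)^2$, which is compact and hence a $\Z_\ell$-module. It contains no $(0,y)$ with $y\neq0$, so its $\Q_\ell$-span is the graph of a $\Gamma$-linear map from a subrepresentation of $V_\ell G$ to $V_\ell G$. By semisimplicity, this map extends to a $\Gamma$-endomorphism of $V_\ell G$. The extension preserves the eigenspaces $V_\ell A$ and $V_\ell S$ of $z$, so it lies in $E\otimes\Q_\ell$ by (3). Clearing denominators, we find $r\geq0$ and $\psi\in E\otimes\Z_\ell$ such that the cocycle
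$$\delta=\ell^r\kappa_Q-\psi\circ\kappa_P$$
vanishes on $N$. Thus $\delta$ factors through $\Gamma/N$, where $z$ is central by (b). Since $\delta(z)=0$, for every $g\in\Gamma$ we have
$$z\delta(g)=\delta(zg)=\delta(gz)=\delta(g)\,.$$
As $z-1$ is injective on $T_\ell G$, it follows that $\delta=0$.

Given $k$, choose $\phi\in E$ congruent to $\psi$ modulo $\ell^k$. The vanishing of $\delta$ modulo $\ell^k$ says that $\ell^rQ^{(k)}-\phi(P^{(k)})$ is fixed by $\Gamma$. Hence $\ell^rQ-\phi(P)\in\ell^kG(K)$. So the class of $\ell^rQ$ in $G(K)/E\cdot P$ is divisible by every power of $\ell$. The group $E\cdot P$ is finitely generated, so by (1) this quotient is the direct sum of a finitely generated group and a free abelian group. The class of $\ell^rQ$ is therefore torsion, contrary to the assumption.
\end{proof}

\section{Proof of the results}

Theorem~\ref{main} follows at once from the next statement. Indeed, the primes $\p$ which it provides violate all the divisibility relations in Theorem~\ref{main}, and a set of positive density meets every set of density $1$.

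\begin{thm}\label{strong}
Let $P_1,\ldots,P_n,Q_1,\ldots,Q_m\in G(K)$ be such that, for all $i$ and $j$, no non-zero multiple of $Q_i$ lies in $E\cdot P_j$. Let $\ell_1,\ldots,\ell_n$ be distinct primes as in Lemma~\ref{frob}. Then, for all $\p$ in a set of primes of $K$ of positive Dirichlet density,
$$\ell_j\nmid\ord(P_j\bmod\p)\quad\text{and}\quad\ell_j\mid\ord(Q_i\bmod\p)\qquad\text{for all $i$ and $j$.}$$
\end{thm}

\begin{proof}
Put $K'=K(G[\ell_1\cdots\ell_n])$.

\medskip
\noindent\emph{Step 1.} Fix $j$ and write $\ell=\ell_j$. We construct $g_j\in\Gal(\bar K/K')$ and integers $a_j\geq b_j\geq1$ such that:
\begin{enumerate}
\item[(i)] $g_j$ fixes no point of order $\ell^{a_j}$;
\item[(ii)] $g_j$ fixes an $\ell^{a_j}$-th root of $P_j$;
\item[(iii)] $g_j$ fixes no $\ell^{b_j}$-th root of any $Q_i$.
\end{enumerate}
Let $\tau_i\in N$ be given by Lemma~\ref{kummer} for $P_j$ and $Q_i$. For a positive integer $t$ put $\tau=\tau_1^{t}\tau_2^{t^2}\cdots\tau_m^{t^m}$. Then $\kappa_{P_j}(\tau)=0$, while $\kappa_{Q_i}(\tau)=\sum_ht^h\kappa_{Q_i}(\tau_h)$ is a non-zero polynomial in $t$ with coefficients in $V_\ell G$. Take for $t$ a large multiple of $[K':K]$. Then $\tau$ fixes $K'$ and $\kappa_{Q_i}(\tau)\neq0$ for all $i$. Choose $b_j$ such that no $\kappa_{Q_i}(\tau)$ vanishes modulo $\ell^{b_j}$. Since $\tau$ fixes $G[\ell^\infty]$, it moves every $\ell^{b_j}$-th root of every $Q_i$.

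Let $\rho$ be a positive power of $\sigma$ which fixes $K'$ and these finitely many roots, and set
$$g_j=\tau\rho\,.$$
Then (iii) holds. On $G[\ell^\infty]$ the element $g_j$ acts as $\rho$, so Lemma~\ref{frob}(a) gives (i) for some $a_j\geq b_j$. Both $\tau$ and $\rho$ fix every $P_j^{(k)}$, which gives (ii).

\medskip
\noindent\emph{Step 2.} Let $F_j$ be generated over $K'$ by all the $\ell_j^{a_j}$-th roots of $0,P_j,Q_1,\ldots,Q_m$. It is Galois over $K$, and $[F_j:K']$ is a power of $\ell_j$. Indeed, if $h\in\Gamma$ fixes $G[\ell]$, then $h^{\ell^a}$ fixes $G[\ell^a]$, and so $h^{\ell^{2a}}$ fixes every $\ell^a$-th root of a $K$-rational point. Since these degrees are pairwise coprime, the compositum $F$ of the fields $F_j$ satisfies $\Gal(F/K')=\prod_j\Gal(F_j/K')$. So some $g\in\Gal(F/K)$ agrees with $g_j$ on $F_j$ for every $j$.

\medskip
\noindent\emph{Step 3.} By Chebotarev's theorem, the primes $\p$ of $K$ lying under a prime of $F$ with Frobenius $g$ have positive density. Discard the finitely many exceptions in (4), and fix $j$. By (i), the finite group $G(k_\p)$ has no element of order $\ell_j^{a_j}$, so its subgroup $\ell_j^{a_j}G(k_\p)$ has order prime to $\ell_j$. By (ii), this subgroup contains $(P_j\bmod\p)$. By (iii), the point $(Q_i\bmod\p)$ is not divisible by $\ell_j^{b_j}$ in $G(k_\p)$, so its order cannot be prime to $\ell_j$.
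\end{proof}

The proof of Theorem~\ref{main} is now complete. Perucca also gives two variants in which the rational primes are prescribed in advance \cite[Theorems 2 and 8]{Pmulti}. The same argument yields them if, for this purpose only, we admit Bogomolov's theorem.

\begin{rem}
Let the points be as in Theorem~\ref{strong}, and let $\ell_1,\ldots,\ell_n$ be arbitrary distinct primes. Write $\ord_\ell$ for the $\ell$-adic valuation of the order. Then a positive density of primes $\p$ satisfy
$$\ord_{\ell_j}(P_j\bmod\p)<\ord_{\ell_j}(Q_i\bmod\p)\qquad\text{for all $i$ and $j$.}$$
\end{rem}

\begin{proof}
Let $\ell$ be any prime. By \cite[Corollaire 1]{Bogomolov}, the image of $\Gamma$ acting on the $\ell$-adic Tate module of an abelian variety over $K$ contains an open subgroup of the scalars $\Z_\ell^\times$. Choose an elliptic curve $C$ over $K$, and $z\in\Gamma$ acting on $T_\ell(A\times C)$ as a scalar $\omega$ of infinite order. Passing to a power, assume that $z$ fixes $L$. By the Weil pairing on $C$, it acts on $T_\ell S$ as $\omega^2$. So (a) and (b) of Lemma~\ref{frob} hold with $\sigma=z$.

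Choose $e$ such that $\ell^eT_\ell G\subseteq(z-1)T_\ell G$. Given $R\in G(K)$, take any points $X_k$ with $X_0=R$ and $\ell X_{k+1}=X_k$, and write $\ell^e(zX_k-X_k)_k=(z-1)y$ with $y=(y_k)_k\in T_\ell G$. The points $\ell^eX_k-y_k$ show that (c) holds for $\ell^eR$. We used (c) only for the given points, so the proof of Theorem~\ref{strong} applies to $dP_j$ and $dQ_i$ for a suitable integer $d\geq1$. It gives
$$\ord_{\ell_j}(P_j\bmod\p)\leq v_{\ell_j}(d)<\ord_{\ell_j}(Q_i\bmod\p)$$
for a positive density of primes $\p$.
\end{proof}

This remark implies \cite[Theorem 8]{Pmulti} by contraposition. To obtain \cite[Theorem 2]{Pmulti}, apply it on $G^n$ to the single point $(P_1,\ldots,P_n)$ and the points $(Q_i,0,\ldots,0)$.

\end{document}
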